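\documentclass{amsart}
\usepackage{amssymb}

\title[Galois stabilizers of string links]{Galois stabilizers of string links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16; Secondary 11M32, 17B01, 20F36}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathfrak f}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\begin{abstract}
We show that the unipotent Grothendieck-Teichm\"uller group acts freely on the orbit of every string link whose Milnor invariants are not those of a product of standard twists. The Kontsevich invariant of one such string link therefore determines the associator, and its coefficients generate the algebra of normalized multiple zeta values. In particular the action on proalgebraic $2$-string links is faithful, which answers a problem of Furusho. We also determine the kernel of this action on every finite type quotient.
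\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The proalgebraic Grothendieck-Teichm\"uller group $GT(\K)$ acts on the Vassiliev completion of the linear span of tangles \cite{KT,F}. Furusho \cite[Theorem A]{F} proved that its unipotent part $GT_1(\K)$ acts trivially on knots and by inner conjugations on $n$-string links. The latter action is trivial for $n=1$ and faithful for $n\geqslant3$, and he asked whether it is faithful for $n=2$ \cite[Problem 3.17]{F}. Kodani and Nozaki \cite{KN} showed that it is non-trivial for $n=2$. They proved that the Kontsevich invariant $Z_\varphi$ of $2$-string links is independent of the associator $\varphi$ up to degree $6$, and that it depends on $\varphi$ in every even degree $\geqslant8$. They left faithfulness open.

We prove that the action is faithful, and that a single string link already detects the whole of $GT_1(\K)$. Let $\J_n$ be the abelian group of pure braids generated by the twists $x_{1\cdots k,k+1}$ ($1\leqslant k<n$), in which strand $k+1$ goes once around the first $k$ strands. These braids are fixed by $GT_1(\K)$.

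\medskip
{\bf Theorem A (Theorem \ref{free}, Corollaries \ref{faithful} and \ref{mzv}).}
{\it Let $n\geqslant2$, and let $L$ be an $n$-string link whose Milnor invariants differ from those of every element of $\J_n$.

(1) The stabilizer of $L$ in $GT_1(\K)$ is trivial. Equivalently, $Z_\varphi(L)$ determines the associator $\varphi$.

(2) The coefficients of the Kontsevich integral of $L$ generate the same $\Q$-algebra as the numbers $\zeta(k_1,\dots,k_m)/(2\pi\sqrt{-1})^{k_1+\cdots+k_m}$.

In particular, $GT(\K)$ acts faithfully on proalgebraic $2$-string links.}
\medskip

The theorem applies, for example, to the Whitehead string link. No weaker hypothesis on Milnor invariants is possible, since $\J_n$ is fixed. Part (2) is in contrast with the rationality of the Kontsevich integral of closed links \cite{LM}.

Our second result gives the exact degree in which each element begins to act. The \emph{weight} of $\sigma=(1,f)\neq1$ is the lowest degree occurring in $f-1$. It is at least $3$.

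\medskip
{\bf Theorem B (Theorem \ref{level}).}
{\it An element of $GT_1(\K)$ of weight $w$ acts trivially on the finite type invariants of degree $\leqslant N$ of $2$-string links if and only if $N<\max(w+3,7)$.}
\medskip

Thus the bound $6$ of \cite{KN} is optimal.

As in \cite{F,KN}, we use the twistors of Drinfeld \cite{Dr} and Le-Murakami \cite{LM}. Their tree parts are special derivations of a free Lie algebra, as in Alekseev-Torossian \cite{AT}. Faithfulness alone could also be extracted from \cite{AT} and the recent proof of the Deligne-Drinfeld conjecture \cite{O,W}, because a non-abelian free Lie algebra has no centre. That argument says nothing about an individual string link, and we do not use it. Our proofs rest on two other statements. The first is that commuting elements of Ihara's derivation algebra are proportional (Theorem \ref{centralizer}). The second is that a non-trivial longitude of a $2$-string link never satisfies the pentagon equation (Theorem \ref{nopentagon}).

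\S\ref{review} reviews the $GT$-action and the Artin representation. The two statements just mentioned are proved in \S\ref{tools}, and the main results in \S\ref{main}.

{\bf Convention.}
$\K$ is a field of characteristic $0$. A string link is an actual tangle, not a linear combination, unless it is called proalgebraic. All strands are oriented upwards. The results for other orientations follow by reversing strands, which commutes with $Z_\varphi$.

\section{Proalgebraic string links and chord diagrams}\label{review}

This section collects known material.

\subsection{The $GT$-action}

\begin{nota}
(1) Let $F_2$ be the free group on $x,y$, and $P_n$ the pure braid group. Their prounipotent completions are $F_2(\K)$ and $P_n(\K)$. For adjacent blocks $I,J$ of strands, $x_{I,J}\in P_n$ is the braid in which $J$ goes once around $I$. We put $f_{I,J,K}=f(x_{I,J},x_{J,K})$.

An element $\sigma=(1,f)$ of the prounipotent group $GT_1(\K)$ is the automorphism $x\mapsto x$, $y\mapsto f^{-1}yf$ of $F_2(\K)$. Here $f$ lies in the closed commutator subgroup and satisfies two hexagon equations and the pentagon equation
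\begin{equation}\label{pentagon}
f_{1,2,34}\,f_{12,3,4}=f_{2,3,4}\,f_{1,23,4}\,f_{1,2,3}\quad\text{in }P_4(\K).
\end{equation}

(2) Let $\SL_n$ be the monoid of $n$-string links. The algebra $\widehat{\K[\SL_n]}$ of \emph{proalgebraic string links} is the completion for the Vassiliev filtration $\{\T_N\}$. The group $GT(\K)$ acts on it by filtered algebra automorphisms, extending Drinfeld's action on braids \cite[\S2.1]{F}.

(3) Let $\A(n)$ be the completed Hopf algebra of chord diagrams, or equivalently Jacobi diagrams, on $n$ strands modulo isolated chords. Its primitive part is spanned by connected Jacobi diagrams. The chord joining strands $i$ and $j$ is $t_{ij}$.
\end{nota}

The group $GT_1(\K)$ acts simply transitively from the right on the set $M_1(\K)$ of associators with $\mu=1$, and $M_1(\Q)\neq\emptyset$ \cite{Dr}. Each $\varphi\in M_1(\K)$ defines the Kontsevich invariant for the left-normed bracketing of the strands. It is a filtered algebra isomorphism
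$$Z_\varphi:\widehat{\K[\SL_n]}\to\A(n),\qquad\text{and}\qquad Z_{\varphi\circ\sigma}=Z_\varphi\circ\sigma ,$$
see \cite[\S2.3]{F} and \cite{LM}. The value of $Z_\varphi$ on a string link is group-like. Moreover $Z_\varphi$ commutes with deleting a strand and with adding a straight strand on the right, and
$$Z_\varphi(x_{1\cdots k,k+1})=\exp(t_{1,k+1}+\cdots+t_{k,k+1}).$$
Hence the action of $GT_1(\K)$ commutes with deleting strands and fixes $\J_n$.

We need the inner conjugation theorem in the following form. Subscripts denote cablings, which are performed before isolated chords are set to zero.

\begin{prop}[{\cite[Theorems 7 and 8]{LM}, cf.\ \cite[\S3.1]{F}}]\label{twistor}
Let $\varphi\in M_1(\K)$, and let $\sigma=(1,f)$ have weight $w$. Let $\psi$ be the degree $w$ part of $f(e^A,e^B)$. There is a series of Jacobi diagrams $\varDelta=1+\delta+(\text{degree}>w)$ on two strands, with $\delta$ primitive of degree $w$, such that
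\begin{equation}\label{cocycle}
\delta_{2,3}+\delta_{1,23}-\delta_{12,3}-\delta_{1,2}=\pm\psi(t_{12},t_{23})
\end{equation}
and, for all $L\in\SL_n$,
$$Z_\varphi(\sigma(L))=\varDelta_{[n]}\,Z_\varphi(L)\,\varDelta_{[n]}^{-1},\qquad
\varDelta_{[n]}=\varDelta_{1\cdots n-1,n}\cdots\varDelta_{12,3}\,\varDelta_{1,2}.$$
\end{prop}

In \cite{LM} the twistor relating $\varphi$ and $\varphi\circ\sigma$ is built degree by degree, starting from any normalized symmetric solution $\delta$ of \eqref{cocycle}. Cabling commutes with the Poincar\'e-Birkhoff-Witt (PBW) projection onto connected diagrams. This is why $\delta$ may be taken primitive.

\subsection{The Artin representation}

\begin{nota}
(1) Let $F_n$ be the kernel of the map $P_{n+1}\to P_n$ which forgets the last strand. It is the fundamental group of the $n$-punctured disc. Write $\Gamma_k$ for the lower central series. By Stallings' theorem, both ends of the complement of $L\in\SL_n$ induce isomorphisms on all quotients $\pi_1/\Gamma_k$. Passing from the bottom to the top gives the \emph{Artin representation} $\alpha(L)$, an automorphism of $\varprojlim F_n/\Gamma_k$ and hence of $F_n(\K)$ \cite{HL}. It is multiplicative in $L$, and it carries the same information as the Milnor invariants of $L$.

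(2) Let $\f_n$ be the completed free Lie algebra on $X_i=t_{i,n+1}$ ($1\leqslant i\leqslant n$). The invariant $Z_\varphi$ restricts to an isomorphism $\theta_\varphi:F_n(\K)\to\exp\f_n$.

(3) Let $\bar\A$ be the quotient of $\A(n+1)$ by the diagrams in which some component has a loop or has at least two legs on the last strand. Then $\f_n$ embeds in $\bar\A$, and the commutator with a connected diagram $D\in\A(n)$ is a derivation $\pi(D)$ of $\f_n$ \cite{HM}. It vanishes if $D$ has a loop. For a tree,
$$\pi(D)(X_i)=[X_i,a_i],\qquad \textstyle\sum_i[X_i,a_i]=0,$$
where, up to an overall sign, $a_i$ is the sum of the Lie monomials obtained by rooting $D$ at a leg on strand $i$. We extend $\pi$ to a graded algebra homomorphism $\A(n)\to\operatorname{End}\f_n$. It is injective on the Lie algebra generated by the $t_{ij}$ \cite[\S3.2]{AT}.
\end{nota}

The following is a form of the global formula of Habegger and Masbaum. We recall the argument.

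\begin{prop}[{\cite[\S12]{HM}}]\label{HM}
For $L\in\SL_n$ we have $\pi(Z_\varphi(L))=\theta_\varphi\,\alpha(L)\,\theta_\varphi^{-1}$.
\end{prop}

\begin{proof}
For $g$ in the fundamental group of the complement of $L$, add to $L$ a last strand representing $g$. The image in $\bar\A$ of the Kontsevich invariant is unchanged by self-crossing changes of the last strand, so it depends only on $g$. The $k$-th power of the augmentation ideal is spanned by elements $g_0(m_1-1)g_1\cdots(m_k-1)g_k$ with meridians $m_i$. These give singular string links with $k$ double points. So modulo degree $\geqslant k$ the invariant depends only on the class of $g$ modulo $\Gamma_k$. Compare $b\in F_n$ placed below $L$ with a representative of $\alpha(L)(b)$ modulo $\Gamma_k$ placed above $L$. Letting $k\to\infty$, we obtain $Z_\varphi(L)\,\theta_\varphi(b)=\theta_\varphi(\alpha(L)(b))\,Z_\varphi(L)$ in $\bar\A$.
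\end{proof}

For $n=2$ we take $x=x_{12,3}^{-1}$ and $y=x_{2,3}$ as generators of $F_2\subset P_3$. The braid $x_{1,2}x_{12,3}$ is central, so $f(x_{1,2},x_{2,3})=f(x,y)$. Thus the action of $\sigma\in GT_1(\K)$ on $P_3(\K)$ restricts on $F_2(\K)$ to the automorphism $\sigma$ itself, and $\theta_{\varphi\circ\sigma}=\theta_\varphi\circ\sigma$. Applying Proposition \ref{HM} to $\varphi$ and to $\varphi\circ\sigma$ gives:

\begin{cor}\label{commute}
If $\sigma\in GT_1(\K)$ fixes $L\in\SL_2$, then $\sigma$ commutes with $\alpha(L)$ in $\operatorname{Aut}F_2(\K)$.
\end{cor}

If $L\in\SL_2$ has linking number $0$, then
\begin{equation}\label{longitude}
\alpha(L):\quad x\mapsto x,\qquad y\mapsto\ell^{-1}y\ell .
\end{equation}
Here $\ell\in\varprojlim F_2/\Gamma_k$ is the image of the suitably oriented zero-framed longitude of the second strand. It lies in the closed commutator subgroup. We call it \emph{the longitude} of $L$.

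\section{Derivations and longitudes}\label{tools}

\subsection{Commuting derivations}

Let $\f$ be the free Lie algebra on $A,B$, bigraded by the degrees in $A$ and $B$. Put $\f'=[\f,\f]$, and let $\widehat{\f'}$ be its completion. For $g\in\widehat{\f'}$ define the derivation
$$D_g(A)=0,\qquad D_g(B)=[B,g].$$
We show in Theorem \ref{centralizer} that two such derivations commute only when they are proportional.

Order words of equal length lexicographically with $A>B$. Write $\bar g$ for the largest word occurring in a homogeneous element $g\neq0$. If $g$ is a Lie element, then $\bar g$ is larger than all its proper rotations \cite[Chapter 5]{R}. So $\bar g$ is not a proper power, and for $g\in\f'$ it begins with $A$ and ends with $B$.

\begin{lem}\label{words}
Let $g\in\f'$ be homogeneous and non-zero.

(1) Extend $D_g$ to $\K\langle A,B,X_3,\dots,X_n\rangle$ by $D_g(X_j)=0$. Its kernel is the subalgebra generated by $A,X_3,\dots,X_n$.

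(2) Let $\F\supset\K$ be a field, and let $\nu\in\F\otimes\f'$ be homogeneous and non-zero. Then $D_g(\nu)\notin[\nu,\F\otimes\f]$.
\end{lem}

\begin{proof}
(1) Extend the order to the new letters in any way. Consider a word $aBb$, where the word $a$ does not contain $B$. Since $\bar g$ begins with $A$, the largest word of $D_g(aBb)$ is $a\bar gBb$. The map $aBb\mapsto a\bar gBb$ is injective, as one sees by locating the first $B$. So the images under $D_g$ of the words containing $B$ are linearly independent.

(2) On words in $A,B$ of a fixed length, the map $A^kBb\mapsto A^k\bar gBb$ is strictly increasing. Write $\bar\nu=A^kBb$, where $k\geqslant1$. Then $D_g(\nu)$ has largest word $A^k\bar gBb$.

Suppose $D_g(\nu)=[\nu,\eta]$ with $\eta$ homogeneous. After subtracting a multiple of $\nu$ from $\eta$, we have $\bar\eta\neq\bar\nu$. Distinct words which are not proper powers do not commute. So the largest word of $[\nu,\eta]$ is $\bar\nu\bar\eta$ or $\bar\eta\bar\nu$. The first is impossible, because $A^k\bar g$ begins with $A^{k+1}$. The second gives $\bar\eta A^k=A^k\bar g$, where the left side ends with $A$ and the right side with $B$.
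\end{proof}

Let $S$ be the symmetric algebra of $\f$, with the Poisson bracket extending the Lie bracket, and let $\F$ be its field of fractions. Besides the bidegree, $S$ has a polynomial degree, written $\deg$. The derivation $D_g$ extends to $S$. Part (1) of the next lemma follows from the centralizer theorem of Makar-Limanov and Umirbaev \cite{MU}. Both parts are proved by isolating the heaviest variables, in the manner of \cite{MU,MS}.

\begin{lem}\label{poisson}
(1) Let $v,v'\in S$ be non-constant and homogeneous for $\deg$. If $\{v,v'\}=0$, then $v'^{\deg v}=c\,v^{\deg v'}$ for some $c\in\K^\times$.

(2) Let $g\in\f'$ be bihomogeneous and non-zero. Let $0\neq v\in S$ have the bidegree of $g$ and be homogeneous with $\deg v\geqslant2$. Then $D_g(v)\neq\{v,e\}$ for every $e\in\F$.
\end{lem}

\begin{proof}
Choose a bihomogeneous basis $(z_i)$ of $\f$ containing $A$ and $B$. For $e\in\F$ put $de=\sum_i(\partial e/\partial z_i)\otimes z_i\in\F\otimes\f$. Extend the Lie bracket and $D_g$ to $\F\otimes\f$ by $\F$-linearity, and let $\mu:\F\otimes\f\to\F$ be the multiplication. Then
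$$\{v,e\}=\mu([dv,de]),\qquad D_g(v)=\mu(D_g(dv)).$$

Give $A$ and $B$ positive real \emph{heights} which are linearly independent over $\Q$. This grades $\F\otimes\f$ through the factor $\f$, and the height determines the bidegree. Let $|e|$ be the largest height of a variable on which $e$ depends, or $0$ if $e$ is constant. Let $\nu$ be the top component of $dv$, of height $|v|$. We use two facts.

(a) Suppose the coefficients of $\omega\in\F\otimes\f$ depend only on variables of height $\leqslant M$, and $\mu(\omega)=0$. Then $\omega$ has no component of height $>M$. Indeed, $\mu(\omega)$ is affine-linear in the remaining variables.

(b) Commuting elements of the free Lie algebra $\F\otimes\f$ are proportional.

(1) Apply (a) to $[dv,dv']$ with $M=\max(|v|,|v'|)$. By (b), the top component of $dv'$ is $\lambda\nu$ for some $\lambda\in\F$, and $|v'|=|v|=M$. If $dv'-\lambda\,dv\neq0$, its top component has height less than $M$, so it does not commute with $\nu$. Then $[dv,dv']=[dv,dv'-\lambda\,dv]$ has a non-zero component of height $>M$, contrary to (a). Hence $dv'=\lambda\,dv$. Euler's identity gives $(\deg v')v'=\lambda(\deg v)v$, and therefore $d(v'^{\deg v}/v^{\deg v'})=0$.

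(2) Suppose $D_g(v)=\{v,e\}$. Apply (a) to $\omega=D_g(dv)-[dv,de]$ with $M=\max(|v|,|e|)$. Let $m$ be the height of $g$. Each monomial of $v$ has total height $m$ and at least two factors, so $|v|<m$.

If $|e|>m$, the component of $\omega$ of height $|v|+|e|$ shows that $\nu$ commutes with the top component of $de$. This gives $|e|=|v|<m$, which is absurd. So $|e|\leqslant m$, and the component of height $|v|+m$ gives
\begin{equation}\label{lax}
D_g(\nu)=[\nu,\eta],
\end{equation}
where $\eta$ is the component of $de$ having the bidegree of $g$. By Lemma \ref{words}(2), $\nu$ is a multiple of $A$ or of $B$. Elements of $\f'$ are higher than both $A$ and $B$. So $v$ depends only on $A$ and $B$, and it depends on both because of its bidegree.

The element $\eta$ does not depend on the choice of heights. If we choose $B$ higher than $A$, then \eqref{lax} reads $[B,g]=[B,\eta]$, so $\eta=g$. If we choose $A$ higher than $B$, it reads $0=[A,\eta]$, so $\eta=0$. This is a contradiction.
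\end{proof}

\begin{thm}\label{centralizer}
If $g,h\in\widehat{\f'}$ and $[D_g,D_h]=0$, then $g$ and $h$ are linearly dependent over $\K$.
\end{thm}

The proof linearizes the two derivations, as is done for symmetries of evolution equations \cite{MSS}.

\begin{proof}
Assume $g,h\neq0$. Order bidegrees by total degree and then by the degree in $B$. The derivations attached to the lowest terms of $g$ and $h$ commute. If the theorem holds for bihomogeneous elements, these terms are proportional, say with ratio $c$. The same argument applied to $g$ and $h-cg$ then shows $h-cg=0$. So we may assume that $g$ and $h$ are bihomogeneous.

For $a\in\K\langle A,B\rangle$ without constant term, define $\partial a$ by $a=a'A+(\partial a)B$. A derivation $D$ of $\f$ with $D(A)=0$ satisfies $\partial(Da)=D(\partial a)+\partial a\cdot\partial(DB)$. Put $P=\partial(D_gB)$ and $Q=\partial(D_hB)$. Applying $\partial$ to $D_gD_hB=D_hD_gB$ gives
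\begin{equation}\label{curvature}
[P,Q]=D_g(Q)-D_h(P).
\end{equation}

Give $\K\langle A,B\rangle=U\f$ its PBW filtration. Write $\sym a\in S$ for the symbol of $a\neq0$, and call $\deg\sym a$ the \emph{order} of $a$. The derivations $D_g$ and $D_h$ do not raise the order. The element $P=B\,\partial g-g$ has the bidegree of $g$. Since $\bar g$ ends with $B$ and contains $A$, the element $\partial g$ is non-constant. So $P$ has order $p\geqslant2$, and likewise $Q$ has order $q\geqslant2$. By symmetry assume $p\leqslant q$, and put $v=\sym P$.

By \eqref{curvature}, $[P,Q]$ has order at most $q<p+q-1$. Hence $\{v,\sym Q\}=0$, and Lemma \ref{poisson}(1) gives
\begin{equation}\label{power}
(\sym Q)^p=c\,v^q,\qquad c\in\K^\times .
\end{equation}
In particular, the bidegree of $h$ is $q/p$ times that of $g$.

Suppose $p=q$. Then $g$ and $h$ have the same bidegree, and $\sym Q=c'v$ for some $c'\in\K$. If $h-c'g\neq0$, the element $Q-c'P$ attached to it has order less than $p$. This contradicts the relation between orders and bidegrees, applied to $h-c'g$ and $g$. So $h=c'g$.

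Suppose $p<q$. By \eqref{power}, $E=Q^p-cP^q$ has order less than $pq$. By \eqref{curvature},
$$[P,E]=\sum_{i=0}^{p-1}Q^i\bigl(D_gQ-D_hP\bigr)Q^{p-1-i}=D_g(Q^p)+(\text{order}<pq).$$
The part of order $pq$ is $cq\,v^{q-1}D_g(v)$. It is non-zero by Lemma \ref{poisson}(2) with $e=0$, so $E\neq0$. Now $\sym E$ has the bidegree of $v^q$ but smaller polynomial degree. Lemma \ref{poisson}(1) therefore shows $\{v,\sym E\}\neq0$, so this bracket is the symbol of $[P,E]$. We obtain
$$D_g(v)=\Bigl\{v,\ \frac{\sym E}{cq\,v^{q-1}}\Bigr\},$$
which contradicts Lemma \ref{poisson}(2).
\end{proof}

\subsection{Longitudes and the pentagon equation}

We attach power series $c_r$ to the longitude. Topology makes them rational functions, while the pentagon equation makes them satisfy a distribution relation at every prime. These two properties turn out to be incompatible unless the series vanish.

\begin{nota}
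For $r\geqslant1$, consider the following matrices over $\Z[[s_1-1,\dots,s_r-1]]$, with rows and columns indexed by $0,\dots,r$:
$$X=\operatorname{diag}(s_1\cdots s_r,\ s_2\cdots s_r,\ \dots,\ s_r,\ 1),\qquad Y=1+\sum_{i=1}^rE_{i-1,i}.$$
The representation $x\mapsto X$, $y\mapsto Y$ extends to $\varprojlim F_2/\Gamma_k$. Over $\Z_p$ it extends to the pro-$p$ completion $F_2^{(p)}$. Let $c_r(a)$ be the $(0,r)$ entry of the image of $a$.

Let $N\subset F_2$ be the normal closure of $y$. It is free on the elements $y_j=x^jyx^{-j}$ ($j\in\Z$). For a prime $p$, the subgroup $N_p=\langle x^p\rangle N$ is normal of index $p$, and it is free on $x^p,y_0,\dots,y_{p-1}$. Define $\kappa:N_p\to F_2$ by
$$x^p\mapsto x,\qquad y_0\mapsto y,\qquad y_j\mapsto1\quad(0<j<p).$$
It extends continuously to the closure of $N_p$ in $F_2^{(p)}$.
\end{nota}

The first lemma extends the familiar rationality of the Gassner representation of string links (see \cite{KLW}).

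\begin{lem}\label{rational}
If $\ell$ is the longitude of a $2$-string link of linking number $0$, then $c_r(\ell)$ is the expansion of a rational function over $\Q$ which is regular at $s=(1,\dots,1)$.
\end{lem}

\begin{proof}
Let $R$ be the local ring of such functions. The group of the string link maps to $\varprojlim F_2/\Gamma_k$, and hence to upper triangular matrices. We show that the Wirtinger generators have entries in $R$. This holds for the two top arcs, which are words in $x,y$. It also holds for all diagonal entries, which are monomials in the $s_i$.

We argue by induction on $j-i$ for the $(i,j)$ entries. Each arc other than the top ones comes with one relation $hg=g'h$, where $g,g'$ are this arc and the preceding one, in some order. The $(i,j)$ entry of this relation says that
$$h_{ii}\,g_{ij}-h_{jj}\,g'_{ij}+(g_{jj}-g'_{ii})\,h_{ij}$$
is a polynomial in entries closer to the diagonal, so it lies in $R$. We get a square linear system over $R$ for the $(i,j)$ entries of the non-top arcs. At $s=(1,\dots,1)$ its left sides become $g_{ij}-g'_{ij}$, and that system is triangular and invertible. So the system is invertible over $R$, and its solution lies in $R$. Finally, $\ell$ is a word in the Wirtinger generators.
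\end{proof}

The second lemma is the pro-$p$ form of Enriquez's theorem that the pentagon equation implies Ihara's distribution relations \cite{E}. We include a proof, since we need it for elements not known to lift to the profinite group.

\begin{lem}\label{distribution}
Let $f$ lie in the closure of $N$ in $F_2^{(p)}$, and suppose that it satisfies \eqref{pentagon} in the pro-$p$ completion of $P_4$. Then $\kappa(f)=y^af$ for some $a\in\Z_p$.
\end{lem}

\begin{proof}
Put the first point at the origin. Then $P_4$ is the fundamental group of the space of distinct points $w_2,w_3,w_4\in\C^\times$, based at $0<w_2<w_3<w_4$. The equations $w_i=z_i^p$ define a Galois covering of degree $p^3$, which we base at positive $z_i$. Let $H\subset P_4$ be its group. The covering space lies in the configuration space of three points $z_2,z_3,z_4\in\C$. We obtain a homomorphism $\beta:H\to P_3$, which extends to pro-$p$ completions.

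Each of the five maps $F_2\to P_4$ in \eqref{pentagon} sends $N_p$ into $H$. We compute their composites with $\beta$, numbering the strands of $P_3$ by $1,2,3$.
\begin{itemize}
\item For $f_{2,3,4}$, the $w_i$ stay in the right half-plane, where the $p$-th root is an orientation-preserving embedding. The image is $f(x_{1,2},x_{2,3})$.
\item For $f_{12,3,4}$, the point $w_2$ is fixed near $0$, the point $w_4$ is fixed, and $w_3$ moves. So $z_3$ moves in the complement of a small disc about $0$ and of the points $\zeta z_4$ with $\zeta^p=1$. The map $\beta$ fills in those with $\zeta\neq1$. The image is $\kappa(f)(x_{1,2},x_{2,3})$.
\item For $f_{1,2,34}$, the points $z_3,z_4$ are fixed in a small disc avoided by $z_2$. The image is a $p$-adic power of $x_{1,23}$.
\item For $f_{1,23,4}$ and $f_{1,2,3}$, the points $z_2,z_3$ remain in a moving disc avoided by $z_4$. The images lie in the closed abelian group generated by $x_{1,2}$ and $x_{12,3}$.
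\end{itemize}
The quotient of $P_3$ by its centre is free on $x_{1,2}$ and $x_{2,3}$, which we now call $x$ and $y$. In it $x_{1,23}=y^{-1}$ and $x_{12,3}=x^{-1}$. So \eqref{pentagon} gives $y^{-a}\kappa(f)=fx^b$ with $a,b\in\Z_p$. Both $f$ and $\kappa(f)$ lie in the closure of $N$, so $b=0$.
\end{proof}

\begin{thm}\label{nopentagon}
Let $\ell$ be the longitude of a $2$-string link of linking number $0$. If $\ell$ satisfies \eqref{pentagon} in $P_4(\K)$, then $\ell=1$.
\end{thm}

\begin{proof}
Suppose $\ell\neq1$. Expand $\ell$ in $x-1$ and $y-1$. After an invertible change of variables, $c_r(\ell)$ is the generating series of the coefficients of the words which contain $y-1$ exactly $r$ times and end with it. The lowest term of $\ell-1$ is a Lie element of degree $\geqslant2$, so it contains a word ending with $y-1$. Hence there is a least $r\geqslant1$ with $c:=c_r(\ell)\neq0$.

The image of $y_j$ is $1+\sum_is_i^jE_{i-1,i}$. So for $b\in N$ we have
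$$c_r(b)=\sum m_{j_1,\dots,j_r}\,s_1^{j_1}\cdots s_r^{j_r},$$
where $m_{j_1,\dots,j_r}$ is the coefficient of $(y_{j_1}-1)\cdots(y_{j_r}-1)$ in the Magnus expansion of $b$. More generally, the $(i,j)$ entry of the image of $b$ is $c_{j-i}(b)(s_{i+1},\dots,s_j)$ for $i<j$. By continuity and the minimality of $r$, the image of $\ell$ is $1+cE_{0,r}$.

The map $\kappa$ sends $y_j$ to $y_{j/p}$ if $p\mid j$, and to $1$ otherwise. Writing $s^p=(s_1^p,\dots,s_r^p)$, we get
$$p^r\,c_r(\kappa(b))(s^p)=\sum_{\zeta\in\mu_p^r}c_r(b)(\zeta s).$$
By continuity this holds in $\Z_p[\mu_p][[s_1-1,\dots,s_r-1]]$ for all $b$ in the closure of $N$ in $F_2^{(p)}$.

The groups $P_4/\Gamma_k$ are torsion-free \cite{FR}, so $\ell$ satisfies \eqref{pentagon} in each of them. It therefore does so in every pro-$p$ completion of $P_4$. Lemma \ref{distribution} gives $c_r(\kappa(\ell))=c+\binom ar$. Thus for every prime $p$,
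\begin{equation}\label{hecke}
c(s^p)+\text{constant}=p^{-r}\sum_{\zeta\in\mu_p^r}c(\zeta s).
\end{equation}
By Lemma \ref{rational}, this is an identity of rational functions.

Let $V$ be the set of poles of $c$ in the torus $(\overline\Q^\times)^r$. It is a finite union of irreducible hypersurfaces, and it does not contain the identity. Let $[p]$ be the $p$-th power map of the torus. By \eqref{hecke}, $V\subset[p]V$. The hypersurface $[p]V$ has no more components than $V$, so $[p]V=V$. As this holds for every prime, $V$ is stable under all positive powers. If $s\in V$, the Zariski closure of $\{s,s^2,s^3,\dots\}$ is a closed subsemigroup of the torus, hence a subgroup. It is contained in $V$, so $V$ contains the identity. This is impossible, and therefore $V=\emptyset$.

So $c$ is a Laurent polynomial. For large $p$ the right side of \eqref{hecke} is then constant, and hence so is $c$. But $c(1,\dots,1)=0$, because $\ell$ becomes trivial on setting $x=1$. This contradicts $c\neq0$.
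\end{proof}

\section{Main results}\label{main}

We first determine stabilizers of string links, and then the kernel of the action on each finite type quotient.

\begin{nota}\label{u}
Let $\sigma\neq1$ have weight $w$, and let $\delta$ be as in Proposition \ref{twistor}. Put $u=\pi(\delta)$, and write $u(X_i)=[X_i,b_i]$ for $i=1,2$. Applying $\pi$ to \eqref{cocycle} shows that $u\neq0$. In the variables $A=X_1+X_2$ and $B=X_2$ we have $u=D_{b_2}$, where $b_2\in\f'$ is non-zero of degree $w$.
\end{nota}

\subsection{Stabilizers}

\begin{thm}\label{free}
Let $n\geqslant2$ and $L\in\SL_n$. If some $\sigma\neq1$ in $GT_1(\K)$ fixes $L$, then $\alpha(L)\in\alpha(\J_n)$.
\end{thm}

\begin{proof}
Since $\sigma$ fixes $\J_n$, we are free to multiply $L$ by elements of $\J_n$.

\emph{The case $n=2$.} We may assume that the linking number is $0$. Put $A=\log x$ and $B=\log y$. The automorphisms of the form \eqref{longitude}, with $\ell$ in the closed commutator subgroup of $F_2(\K)$, form the group $\exp\{D_g\mid g\in\widehat{\f'}\}$. So $\sigma=\exp D_g$ and $\alpha(L)=\exp D_h$, with $g\neq0$. By Corollary \ref{commute} and Theorem \ref{centralizer}, $h=cg$ for some $c\in\K$. Since $GT_1$ is prounipotent, $\alpha(L)=\sigma^c$ belongs to $GT_1(\K)$. The longitude of $L$ therefore satisfies \eqref{pentagon}, and Theorem \ref{nopentagon} gives $\alpha(L)=1$.

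\emph{The case $n\geqslant3$.} We use induction on $n$. Let $L'$ be obtained by deleting the first strand, and let $L''$ consist of the first two strands. Both are fixed by $\sigma$. The twists $x_{1\cdots k,k+1}$ with $k\geqslant2$ multiply $L'$ by the generators of $\J_{n-1}$ and leave $L''$ unchanged. The twist $x_{1,2}$ leaves $L'$ unchanged. By induction we may thus assume $\alpha(L')=1$ and $\alpha(L'')=1$. We claim that $\alpha(L)=1$.

Suppose not. By Proposition \ref{HM}, $\pi(\log Z_\varphi(L))$ is non-zero. Let $D$ be its term of lowest degree, and write $D(X_i)=[X_i,a_i]$. The assumptions on $L'$ and $L''$ give
\begin{equation}\label{deleted}
D(X_j)|_{X_1=0}=0\quad(j\geqslant2),\qquad D(X_i)|_{X_3=\cdots=X_n=0}=0\quad(i=1,2).
\end{equation}
By Proposition \ref{twistor}, $\varDelta_{[n]}$ commutes with $Z_\varphi(L)$. Applying $\pi$ and taking lowest terms, we see that $D$ commutes with $\sum_{k=1}^{n-1}\pi(\delta_{1\cdots k,k+1})$.

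Now grade derivations by the amount by which they raise the total degree in $X_3,\dots,X_n$. The summand with $k=1$ has grade $0$. It is $u$, extended by $u(X_j)=0$ for $j\geqslant3$. The other summands have only components of positive grade, because $b_i(X_1+\cdots+X_k,X_{k+1})$ has positive degree in $X_{k+1}$. So the non-zero component $D^{(d)}$ of $D$ of lowest grade $d$ commutes with $u$.

For $j\geqslant3$ it follows that $u(D^{(d)}X_j)=0$. By Lemma \ref{words}(1), $D^{(d)}X_j$ is a polynomial in $X_1+X_2,X_3,\dots,X_n$. It vanishes at $X_1=0$ by \eqref{deleted}, so it is zero.

If $d=0$, then \eqref{deleted} also gives $D^{(0)}X_1=D^{(0)}X_2=0$, a contradiction. Let $d\geqslant1$. The part of $D(X_1+\cdots+X_n)=0$ of degree $d$ in $X_3,\dots,X_n$ reads
$$X_1a_1^{(d)}+X_2a_2^{(d)}=a_1^{(d)}X_1+a_2^{(d)}X_2 .$$
Every word of $a_1^{(d)}$ and $a_2^{(d)}$ contains a letter other than $X_1,X_2$. If these elements are not both zero, let $m$ be the greatest length of an initial segment in $X_1,X_2$ among their words. The left side contains a word with such a segment of length $m+1$, and the right side does not. So $a_1^{(d)}=a_2^{(d)}=0$ and $D^{(d)}=0$, again a contradiction.
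\end{proof}

Since $Z_{\varphi\circ\sigma}(L)=Z_\varphi(\sigma(L))$, the theorem says that $\varphi\mapsto Z_\varphi(L)$ is injective on $M_1(\K)$ whenever $\alpha(L)\notin\alpha(\J_n)$.

\begin{cor}\label{faithful}
The action of $GT(\K)$ on $\widehat{\K[\SL_2]}$ is faithful.
\end{cor}

\begin{proof}
The element $(\lambda,f)$ sends $x_{1,2}$ to $x_{1,2}^\lambda$, so the kernel lies in $GT_1(\K)$. The Whitehead string link has linking number $0$ and Milnor invariant $\mu(1122)=\pm1$. Its stabilizer in $GT_1(\K)$ is trivial by Theorem \ref{free}.
\end{proof}

The Kontsevich integral is $Z_\varphi$ for $\varphi=\varphi_{\rm KZ}$, the KZ-associator rescaled to $\mu=1$. Coefficients of chord diagram series are taken in a rational basis.

\begin{cor}\label{mzv}
Suppose $\alpha(L)\notin\alpha(\J_n)$. Then the coefficients of $Z_\varphi(L)$, as functions of $\varphi$, generate the coordinate ring of the $\Q$-scheme $M_1$. In particular, the coefficients of the Kontsevich integral of $L$ generate the same $\Q$-algebra as the numbers $\zeta(k_1,\dots,k_m)/(2\pi\sqrt{-1})^{k_1+\cdots+k_m}$.
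\end{cor}

\begin{proof}
A rational associator identifies $M_1$ with $G=GT_1$, and identifies $\varphi\mapsto Z_\varphi(L)$ with the orbit map of $L$. Let $G_N$ be the stabilizer of $L$ in the finite-dimensional representation $\Q[\SL_n]/\T_N$. Orbits of unipotent groups in affine space are closed (Kostant-Rosenlicht). So the coefficients of degree $<N$ generate the ring of right $G_N$-invariant functions on $G$.

The intersection of the $G_N$ is trivial, since Theorem \ref{free} holds over every field of characteristic $0$. By noetherianity, $G_N$ acts trivially on any given finite-dimensional representation once $N$ is large. Each function on $G$ lies in such a representation, so it is $G_N$-invariant for some $N$. This proves the first claim. For the second, evaluate at $\varphi_{\rm KZ}$, whose coefficients generate the stated algebra.
\end{proof}

\begin{rem}
It is essential that $L$ be an actual string link. The proalgebraic $2$-string link $Z_\varphi^{-1}(\varDelta)$ is fixed by $\sigma$, although its tree part begins with the non-zero term $u$ of degree $w\geqslant3$.
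\end{rem}

\subsection{Finite type quotients}

\begin{thm}\label{level}
Let $\sigma\in GT_1(\K)$ have weight $w$. Then $\sigma$ acts trivially on $\K[\SL_2]/\T_{N+1}$ if and only if $N<\max(w+3,7)$.
\end{thm}

\begin{proof}
Under $Z_\varphi$, the action becomes conjugation by $\varDelta=1+\delta+\cdots$ on $\A(2)$.

We first list the connected diagrams of degree $\leqslant3$, viewed through the PBW isomorphism as diagrams with legs coloured $X_1,X_2$. Those with one leg vanish. Those with three legs are tripods and wheels, and vanish by antisymmetry since two legs have the same colour. Those with two legs are linear combinations of diagrams on a single strand and their doublings, so they are central. There remains one tree $H$ of degree $3$, with legs $X_1,X_1,X_2,X_2$. Thus $\A(2)$ is central in degrees $\leqslant2$, and its degree $3$ part is spanned by $H$ and central elements. Consequently conjugation by $\varDelta$ is trivial in degrees $<w+3$, and for $w=3$ also in degree $6$. This proves the ``if'' part, which for $N\leqslant6$ is due to \cite{KN}.

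With $A=X_1+X_2$ and $B=X_2$, the derivation $\pi(H)$ is a non-zero multiple of $D_g$, where
$$g=[X_1,[X_1,X_2]]=[A,[A,B]]+[B,[B,A]].$$
If $w>3$, the degree $w+3$ part of $\varDelta H\varDelta^{-1}-H$ is $[\delta,H]$. Its image under $\pi$ is a non-zero multiple of $[u,D_g]$, which is non-zero by Theorem \ref{centralizer}.

Let $w=3$. Since $u\neq0$, the element $\delta$ is a non-zero multiple of $H$ plus a central element. It suffices to find a diagram $W$ of degree $4$ with $[H,W]\neq0$. Modulo diagrams with more loops, the connected one-loop diagrams form the space of cyclic words $|a|$ in $X_1,X_2$, subject to $|a|=(-1)^k|a^{\rm rev}|$ for words of length $k$. By the STU relation, the commutator with a tree acts on this space by applying the corresponding derivation to the letters.

Take the wheel $W=|A^3B|$. Since $[B,[A,[A,B]]]=[A,[B,[A,B]]]$, the first summand of $g$ contributes nothing, and
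$$D_g|A^3B|=|A^3\operatorname{ad}_B^3(A)|=3|A^3BAB^2|-3|A^3B^2AB|=6|A^3BAB^2|.$$
This is non-zero, because the cyclic word $A^3BAB^2$ differs from its reverse $A^3B^2AB$. So $\sigma$ acts non-trivially in degree $7$.
\end{proof}

\begin{rem}
Up to a change of colours, the last wheel is the diagram with which Duzhin and Karev \cite{DK} detected the orientation of $2$-string links.

The associator $\varphi_{\rm KZ}$ and its complex conjugate differ in degree $3$. So the Kontsevich integral of $2$-string links, which is rational up to degree $6$, takes non-real values in degree $7$.
\end{rem}

Theorem \ref{free} settles everything that can be decided from Milnor invariants. It does not treat the string links whose Milnor invariants are those of an element of $\J_n$, such as boundary string links. For these we do not know the answer to the following question.

\begin{prob}
Is the stabilizer of every string link in $GT_1(\K)$ either trivial or the whole group?
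\end{prob}

\end{document}
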